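# A Short Proof of the Barycenter Existence Theorem for Convenient Barycentric Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** A convenient barycentric algebra is a non-Hausdorff analogue of a locally compact convex set. Goubault-Larrecq has shown that probability valuations on a non-empty compact one have unique barycenters, which depend continuously on the valuation. The same holds for subprobability valuations in the pointed case, and for all continuous valuations in the case of cones. We give a short direct proof that treats the three cases together. Apart from basic properties of the integral, it uses only the well-filteredness of sober spaces and the separation of convex sets in $\mathbb R^n$.

MSC classification [2020]: 52A01, 46A55, 54E99

## 1 Introduction

A probability measure on a compact convex subset of a Hausdorff locally convex space has a unique barycenter, and the barycenter map is continuous [1, Chapter 6]. Ben Cohen, Martín Escardó and Klaus Keimel [2] carried the notion over to $T_0$ cones, where measures become continuous valuations and linear forms are only lower semicontinuous. Reinhold Heckmann [11] had already built such maps for simple and for point-continuous valuations. Jean Goubault-Larrecq and Xiaodong Jia [10] obtained an existence and continuity theorem for arbitrary continuous valuations on a large class of cones. Goubault-Larrecq [8, Section 10.3] then extended it to convenient barycentric algebras. That extension is Theorem 6.1 below.

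The proofs in [8] and [10], which are the only ones we know of, take place in a hyperspace. One first shows that the non-empty convex compact saturated subsets form a barycentric algebra and a continuous dcpo. This depends on Keimel's separation theorems [13], and through them on Walter Roth's sandwich theorem [16]. Barycenters in the hyperspace come from Heckmann's theory, which needs Claire Jones' splitting lemma [12], the sobrification of the space of simple valuations, and the point-continuity of all continuous valuations on continuous dcpos. A last lemma shows that the resulting compact set has a least element.

We need none of these results. To a convex compact set $S$ we attach the functional $\Lambda\mapsto\inf_{x\in S}\Lambda(x)$, and to a neighborhood $\mathcal U$ of a valuation $\nu$ we attach $\Lambda\mapsto\inf_{\mu\in\mathcal U}\int\Lambda\,d\mu$. The main step is to fit a functional of the first kind between two of the second kind. Since the neighborhoods of $\nu$ are filtered, this produces a filtered family of compact sets. The family shrinks to the barycenter of $\nu$. Each of its members also contains the barycenters of all valuations near $\nu$, and this gives continuity.

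Several ingredients have precedents. The use of convex compact sets and of the minima of linear maps over them comes from [13] and [10]. Approximating a measure by finitely many weighted compact sets goes back to Abbas Edalat [3]. The inequalities (3) below appear in Heckmann's proof of [11, Theorem 6.7]. The closest argument is in [7, Sections 4 and 5], where Goubault-Larrecq combines such inequalities with a minimax theorem to show that the space of valuations on a locally finitary compact space is locally finitary compact. Our contribution is Proposition 5.2, and the derivation of the theorem from it.

**Outline.** Sections 2 and 3 contain the definitions and the three facts that we quote. We prove two lemmas on convex compact sets in Section 4, the main step in Section 5, and the theorem in Section 6.

## 2 Preliminaries

Let $\overline{\mathbb R}_+=[0,\infty]$, with $0\cdot\infty=0$. Compact sets are not assumed Hausdorff. We write $\leq$ for the specialization preordering of a space, and ${\uparrow}A$ for the upward closure of $A$. Open sets are upwards-closed and lower semicontinuous maps are monotonic. If $A$ is compact, then ${\uparrow}A$ is compact and *saturated*, that is, upwards-closed. A space is *sober* if every irreducible closed set is the closure of a unique point. Such a space is $T_0$.

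**Fact 2.1** (Well-filteredness [5, Proposition 8.3.5]). *In a sober space, an open set that contains the intersection of a filtered family of compact saturated sets contains a member of that family.*

A *continuous valuation* on a space $X$ is a monotonic map $\nu$ from the open subsets of $X$ to $\overline{\mathbb R}_+$ that preserves suprema of directed families, with $\nu(\emptyset)=0$ and $\nu(U\cup V)+\nu(U\cap V)=\nu(U)+\nu(V)$. The Dirac valuation at $x$ is written $\delta_x$. The continuous valuations form a space $\mathbf VX$, whose *weak topology* is generated by the sets $[U>r]=\{\nu\mid\nu(U)>r\}$ with $U$ open and $r>0$. The subspaces $\mathbf V_{\leq1}X$ and $\mathbf V_1X$ are defined by $\nu(X)\leq1$ and by $\nu(X)=1$.

The integral of a lower semicontinuous map $h\colon X\to\overline{\mathbb R}_+$ is
$$\int h\,d\nu=\int_0^\infty\nu(\{h>t\})\,dt.$$

**Fact 2.2** (See [17, Lemma 4.2] and [9, Section 2.2]). *The integral is linear in $h$ and in $\nu$, and $\int h\,d\delta_x=h(x)$. The map $\nu\mapsto\int h\,d\nu$ is lower semicontinuous in the weak topology.*

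**Fact 2.3** (Separation [15, Theorem 11.3]). *If $O$ and $D$ are disjoint non-empty convex subsets of $\mathbb R^n$, there is a vector $c\neq0$ such that $c\cdot v\leq c\cdot d$ for all $v\in O$ and $d\in D$.*

## 3 Barycentric algebras

The terminology is that of [8]. A *barycentric algebra* is a set $\mathfrak B$ with binary operations $+_a$, $a\in[0,1]$, such that $x+_1y=x$, $x+_ax=x$, $x+_ay=y+_{1-a}x$, and
$$(x+_ay)+_bz=x+_{ab}\bigl(y+_{\frac{(1-a)b}{1-ab}}z\bigr)\qquad(a,b<1).$$
A subset is *convex* if it is closed under these operations, and $\operatorname{conv}A$ is the least convex set containing $A$. A map $\Lambda\colon\mathfrak B\to\overline{\mathbb R}_+$ is *affine* if $\Lambda(x+_ay)=a\Lambda(x)+(1-a)\Lambda(y)$ for all $x,y,a$.

**Definition 3.1** (Convenient). A barycentric algebra $\mathfrak B$ with a sober topology is *convenient* if it is:

1. *topological*: $(x,a,y)\mapsto x+_ay$ is jointly continuous, with the usual topology on $[0,1]$;
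2. *locally convex-compact*: every point has a base of convex compact neighborhoods;
3. *linearly separated*: if $x\not\leq y$, then $\Lambda(x)>\Lambda(y)$ for some affine lower semicontinuous $\Lambda\colon\mathfrak B\to\overline{\mathbb R}_+$.

We call $\mathfrak B$ *pointed* if it has a least element $\bot$. It is then compact.

A *semitopological cone* is a commutative monoid with an action of the semiring $\mathbb R_+$ and a topology for which both operations are separately continuous, where $\mathbb R_+$ has its Scott topology. It is a barycentric algebra under $x+_ay=ax+(1-a)y$, and it is pointed, with $\bot=0$.

**Standing assumptions.** From now on, $\mathfrak B$ is a convenient barycentric algebra, and we are in one of three cases:

- $\circledast$ is "$1$", and $\mathfrak B$ is compact and non-empty;
- $\circledast$ is "$\leq1$", and $\mathfrak B$ is pointed;
- $\circledast$ is nothing, and $\mathfrak B$ is a semitopological cone.

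In each case $\mathfrak B$ is compact and non-empty, and we work with $\mathbf V_\circledast\mathfrak B$.

A *test map* is an affine lower semicontinuous map $\Lambda\colon\mathfrak B\to\overline{\mathbb R}_+$, which in the last two cases must also satisfy $\Lambda(\bot)=0$. Test maps are closed under finite linear combinations with coefficients in $\mathbb R_+$.

In the last two cases, the test maps are exactly the linear lower semicontinuous maps of [8]. Indeed, for affine $\Lambda$, the condition $\Lambda(\bot)=0$ is equivalent to $\Lambda(x+_a\bot)=a\Lambda(x)$ for all $x$ and $a\in[0,1]$. On a cone this yields $\Lambda(ax)=a\Lambda(x)$ for all $a\in\mathbb R_+$, and then $\Lambda(x+y)=2\Lambda(x+_{1/2}y)=\Lambda(x)+\Lambda(y)$.

A point $x$ and a continuous valuation $\mu$ define functionals on test maps, namely $\widehat x(\Lambda)=\Lambda(x)$ and $\widehat\mu(\Lambda)=\int\Lambda\,d\mu$. For non-empty sets $A\subseteq\mathfrak B$ and $\mathcal U\subseteq\mathbf V_\circledast\mathfrak B$, let
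$$m_A=\inf_{x\in A}\widehat x,\qquad m_{\mathcal U}=\inf_{\mu\in\mathcal U}\widehat\mu.$$
Infima, sums and inequalities of functionals are pointwise. We have $m_{{\uparrow}A}=m_{\operatorname{conv}A}=m_A$, because each set $\{\Lambda\geq r\}$ is upwards-closed and convex.

**Definition 3.2** (Barycenter). A *barycenter* of $\nu\in\mathbf V_\circledast\mathfrak B$ is a point $x$ such that $\widehat x=\widehat\nu$.

**Lemma 3.3.** *We have $x\leq y$ if and only if $\widehat x\leq\widehat y$. In particular, test maps separate points, and a valuation has at most one barycenter.*

*Proof.* Test maps are monotonic. If $x\not\leq y$, linear separation gives an affine lower semicontinuous $\Lambda$ with $\Lambda(x)>\Lambda(y)$. In the last two cases we replace it by $\Lambda-\Lambda(\bot)$, which is a test map since $\Lambda(\bot)\leq\Lambda(y)<\infty$. The second claim follows because $\mathfrak B$ is $T_0$. $\square$

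## 4 Convex compact sets

Let $\mathcal K$ be the collection of non-empty convex compact subsets of $\mathfrak B$.

### 4.1 Hulls and weighted sums

A finite list of weights in $\mathbb R_+$ is *admissible* if its sum is $1$ (when $\circledast$ is "$1$"), at most $1$ (when $\circledast$ is "$\leq1$"), or arbitrary (when $\circledast$ is nothing). The following constructions are familiar from [13] and [8].

**Lemma 4.1.**

1. *If $Q,Q'\in\mathcal K$, then $\operatorname{conv}(Q\cup Q')\in\mathcal K$.*
2. *If $Q_0,\dots,Q_n\in\mathcal K$ and $b_0,\dots,b_n$ are admissible, there is an $S\in\mathcal K$ with $m_S=\sum_kb_km_{Q_k}$.*

*Proof.* For $Q,Q'\in\mathcal K$ and a non-empty closed interval $J\subseteq[0,1]$, let
$$Q+_JQ'=\{x+_ay\mid x\in Q,\ a\in J,\ y\in Q'\}.$$
This set is non-empty, and it is compact as a continuous image of $Q\times J\times Q'$. It is convex because
$$(x+_ay)+_c(x'+_{a'}y')=(x+_px')+_d(y+_qy'),$$
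where $d=ca+(1-c)a'$ and $p,q\in[0,1]$ are chosen so that $dp=ca$ and $(1-d)q=c(1-a)$. This identity holds by Lemma 3.3, since every test map has the same value on both sides.

1. The convex hull is $Q+_{[0,1]}Q'$.

2. We have $m_{Q+_{\{a\}}Q'}=a\,m_Q+(1-a)m_{Q'}$. By induction, this proves the claim when $b=\sum_kb_k$ equals $1$. If $b<1$, then $\mathfrak B$ is pointed, and we add the set $\{\bot\}$ with weight $1-b$. If $b>1$, then $\mathfrak B$ is a cone. We use the weights $b_k/b$, and take the image of the resulting set under the continuous linear map $x\mapsto bx$. $\square$

### 4.2 A minimax lemma

The next lemma is a minimax statement in the tradition of Hellmuth Kneser [14] and Ky Fan [4]; see [6] for a general non-Hausdorff version. We use the classical argument, with a perturbation to handle infinite values.

**Lemma 4.2.** *Let $S\in\mathcal K$ and $\mu\in\mathbf V_\circledast\mathfrak B$. If $m_S\leq\widehat\mu$, there is an $x\in S$ with $\widehat x\leq\widehat\mu$.*

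*Proof.* Suppose not. Then the open sets $\{\Lambda>\widehat\mu(\Lambda)+\epsilon\}$, with $\widehat\mu(\Lambda)<\infty$ and $\epsilon>0$, cover $S$. By compactness, there are test maps $\Lambda_1,\dots,\Lambda_n$ with finite integrals $r_i=\widehat\mu(\Lambda_i)$, and an $\epsilon>0$, such that
$$D=\{(\Lambda_1(x),\dots,\Lambda_n(x))\mid x\in S\}\cap\mathbb R^n$$
is disjoint from $O=\prod_i\,]-\infty,r_i+\epsilon[$. The set $D$ is convex. It is non-empty because $m_S(\sum_i\Lambda_i)\leq\sum_ir_i<\infty$.

Let $c$ be given by Fact 2.3. Since $O$ is unbounded below in each coordinate, every $c_i$ is non-negative, and we may assume that $\sum_ic_i=1$. Then $c\cdot d\geq c\cdot r+\epsilon$ for all $d\in D$.

Choose $\eta>0$ with $\eta\sum_ir_i<\epsilon$, and let $\Lambda=\sum_i(c_i+\eta)\Lambda_i$. For $x\in S$, either all $\Lambda_i(x)$ are finite and $\Lambda(x)\geq c\cdot r+\epsilon$, or $\Lambda(x)=\infty$. Hence
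$$m_S(\Lambda)\geq c\cdot r+\epsilon>c\cdot r+\eta\sum_ir_i=\widehat\mu(\Lambda),$$
a contradiction. $\square$

As a special case, we recover a separation property from [13, Section 10] and [8, Section 8.2].

**Corollary 4.3.** *Let $S\in\mathcal K$ and $y\in\mathfrak B$. If $m_S\leq\widehat y$, then $y\in{\uparrow}S$.*

*Proof.* Apply Lemma 4.2 to $\mu=\delta_y$, and then Lemma 3.3. $\square$

## 5 Neighborhoods of a valuation

### 5.1 Finite lattices of open sets

It is well known that a valuation on a finite distributive lattice is a sum of point masses. We include a proof, since we need to allow infinite values.

**Lemma 5.1.** *Let $\nu$ be a continuous valuation on a space $X$. Let $L$ be a finite family of open sets that contains $\emptyset$ and $X$ and is closed under $\cup$ and $\cap$. There are non-empty sets $W_1,\dots,W_n\in L$ and numbers $a_1,\dots,a_n\in\,]0,\infty]$ such that, for every $V\in L$,*
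$$\nu(V)=\sum_{k:\,W_k\subseteq V}a_k.\tag{1}$$

*Proof.* Take a maximal chain $\emptyset=V_0\subsetneq\dots\subsetneq V_n=X$ in $L$. Let $W_k$ be the least member of $L$ that contains $V_k\smallsetminus V_{k-1}$. Choose $a_k\in[0,\infty]$ so that $\nu(W_k)=\nu(W_k\cap V_{k-1})+a_k$.

Fix $V\in L$. By maximality, $V_{k-1}\cup(V\cap V_k)$ is either $V_{k-1}$ or $V_k$. In the first case, $W_k\not\subseteq V$ and $V\cap V_k=V\cap V_{k-1}$. In the second case, $W_k\subseteq V$ and $V\cap V_k=(V\cap V_{k-1})\cup W_k$, so
$$\nu(V\cap V_k)+\nu(W_k\cap V_{k-1})=\nu(V\cap V_{k-1})+\nu(W_k).$$
It follows that $\nu(V\cap V_k)=\nu(V\cap V_{k-1})+a_k$. This is by cancellation if $\nu(W_k\cap V_{k-1})$ is finite, and otherwise both sides are infinite.

Induction along the chain gives (1). We then discard the indices with $a_k=0$. $\square$

### 5.2 Interpolation

**Proposition 5.2** (Interpolation). *Let $\nu\in\mathbf V_\circledast\mathfrak B$, and let $\mathcal U$ be an open neighborhood of $\nu$. There are a set $S\in\mathcal K$ and an open neighborhood $\mathcal U'$ of $\nu$ such that*
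$$m_{\mathcal U}\leq m_S\leq m_{\mathcal U'}.$$

*Proof.* Shrinking $\mathcal U$ increases $m_{\mathcal U}$, so we may assume that $\mathcal U$ is a finite intersection $\bigcap_i[U_i>r_i]$. We apply Lemma 5.1 to the lattice generated by the sets $U_i$, $\emptyset$ and $\mathfrak B$.

*The weights.* By (1), we can choose real numbers $b_k\in\,]0,a_k[$, for $1\leq k\leq n$, so large that
$$\sum_{k:\,W_k\subseteq U_i}b_k>r_i\quad\text{for every }i.\tag{2}$$
Again by (1), every non-empty $I\subseteq\{1,\dots,n\}$ satisfies
$$\nu\Bigl(\bigcup_{k\in I}W_k\Bigr)\geq\sum_{k\in I}a_k>\sum_{k\in I}b_k.$$
Let $b_0=1-\sum_{k=1}^nb_k$ if $\circledast$ is "$1$", and $b_0=0$ otherwise. Since $\sum_ka_k=\nu(\mathfrak B)$, the list $b_0,\dots,b_n$ is admissible.

*The compact sets.* For each $k\geq1$, the members of $\mathcal K$ contained in $\operatorname{conv}W_k$ form a directed family, by Lemma 4.1, item 1. Their interiors cover $W_k$, by local convex-compactness. Now $\nu$ preserves directed suprema, and there are only finitely many sets $I$. So we can choose $Q_k\in\mathcal K$ with $Q_k\subseteq\operatorname{conv}W_k$, for $1\leq k\leq n$, such that the inequalities
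$$\mu\Bigl(\bigcup_{k\in I}\operatorname{int}Q_k\Bigr)>\sum_{k\in I}b_k\qquad(\emptyset\neq I\subseteq\{1,\dots,n\})\tag{3}$$
all hold for $\mu=\nu$.

Let $\mathcal U'$ be the set of those $\mu\in\mathbf V_\circledast\mathfrak B$ that satisfy (3). It is an open neighborhood of $\nu$. Let $W_0=Q_0=\mathfrak B$. By Lemma 4.1, item 2, there is an $S\in\mathcal K$ with $m_S=\sum_{k=0}^nb_km_{Q_k}$.

*The first inequality.* For any choice of points $x_k\in W_k$, the valuation $\sum_{k=0}^nb_k\delta_{x_k}$ lies in $\mathcal U$, by admissibility and (2). Hence $m_{\mathcal U}\leq\sum_kb_k\widehat{x_k}$. We take infima over the points $x_k$ and use $Q_k\subseteq\operatorname{conv}W_k$ to obtain
$$m_{\mathcal U}\leq\sum_{k=0}^nb_km_{W_k}\leq\sum_{k=0}^nb_km_{Q_k}=m_S.$$

*The second inequality.* Let $\mu\in\mathcal U'$, let $\Lambda$ be a test map, and let $t\geq0$. The open set $\{\Lambda>t\}$ contains every $Q_k$ with $m_{Q_k}(\Lambda)>t$. Therefore
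$$\mu(\{\Lambda>t\})\geq\sum_{k:\,m_{Q_k}(\Lambda)>t}b_k.$$
Indeed, if the index $0$ contributes nothing to the sum, this follows from (3), or is trivial. If it does contribute, then $\circledast$ is "$1$" and $\{\Lambda>t\}=\mathfrak B$, so the left-hand side is $1=\sum_{k=0}^nb_k$. Integrating over $t$ gives $\widehat\mu(\Lambda)\geq\sum_kb_km_{Q_k}(\Lambda)=m_S(\Lambda)$. $\square$

## 6 Existence and continuity of barycenters

**Theorem 6.1** (Barycenter existence theorem [8, Section 10.3]). *Let $\mathfrak B$ be a convenient barycentric algebra. Assume that it is compact and non-empty if $\circledast$ is "$1$", pointed if $\circledast$ is "$\leq1$", and a semitopological cone if $\circledast$ is nothing. Then every $\nu\in\mathbf V_\circledast\mathfrak B$ has a unique barycenter $\beta(\nu)$, and the map $\beta\colon\mathbf V_\circledast\mathfrak B\to\mathfrak B$ is continuous.*

*Proof.* Uniqueness is in Lemma 3.3. Fix $\nu$, and let
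$$\mathcal F=\{S\in\mathcal K\mid m_S\leq m_{\mathcal U}\text{ for some open neighborhood }\mathcal U\text{ of }\nu\}.$$
Proposition 5.2 says:

$(*)$ for every open neighborhood $\mathcal U$ of $\nu$, there is an $S\in\mathcal F$ with $m_{\mathcal U}\leq m_S$.

*The sets ${\uparrow}S$, $S\in\mathcal F$, form a filtered family.* By $(*)$, $\mathcal F$ is non-empty. Let $S_1,S_2\in\mathcal F$, with neighborhoods $\mathcal U_1,\mathcal U_2$ as in the definition of $\mathcal F$. Applying $(*)$ to $\mathcal U_1\cap\mathcal U_2$ gives an $S\in\mathcal F$ with $m_{S_1},m_{S_2}\leq m_S$. By Corollary 4.3, ${\uparrow}S\subseteq{\uparrow}S_1\cap{\uparrow}S_2$.

Let $Q=\bigcap_{S\in\mathcal F}{\uparrow}S$.

*Every $y\in Q$ satisfies $\widehat y\geq\widehat\nu$.* Let $\Lambda$ be a test map and let $r<\widehat\nu(\Lambda)$. Applying $(*)$ to the open neighborhood $\{\mu\mid\widehat\mu(\Lambda)>r\}$ of $\nu$ gives an $S\in\mathcal F$ with $m_S(\Lambda)\geq r$. Since $y\in{\uparrow}S$, we have $\Lambda(y)\geq r$.

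*Existence.* The set $C=\{x\in\mathfrak B\mid\widehat x\leq\widehat\nu\}$ is closed, because test maps are lower semicontinuous. Every $S\in\mathcal F$ satisfies $m_S\leq\widehat\nu$, and so meets $C$ by Lemma 4.2. By Fact 2.1, applied to the complement of $C$, the set $Q$ meets $C$ as well. A point $\beta(\nu)$ of $Q\cap C$ satisfies both $\widehat{\beta(\nu)}\geq\widehat\nu$ and $\widehat{\beta(\nu)}\leq\widehat\nu$, so it is a barycenter of $\nu$. As $\nu$ was arbitrary, $\beta$ is defined on all of $\mathbf V_\circledast\mathfrak B$.

*Continuity at $\nu$.* Let $U$ be an open neighborhood of $\beta(\nu)$. Every $y\in Q$ satisfies $\widehat y\geq\widehat\nu=\widehat{\beta(\nu)}$, hence $y\geq\beta(\nu)$ by Lemma 3.3. Thus $Q\subseteq U$, and Fact 2.1 gives an $S\in\mathcal F$ with ${\uparrow}S\subseteq U$. Let $\mathcal U$ be an open neighborhood of $\nu$ with $m_S\leq m_{\mathcal U}$. For every $\mu\in\mathcal U$, we have $m_S\leq\widehat\mu=\widehat{\beta(\mu)}$. By Corollary 4.3, $\beta(\mu)\in{\uparrow}S\subseteq U$. $\square$

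## References

[1] G. Choquet. *Lectures on Analysis, Volume II: Representation Theory*. W. A. Benjamin, 1969.

[2] B. Cohen, M. Escardó, and K. Keimel. The extended probabilistic powerdomain monad over stably compact spaces. In *Theory and Applications of Models of Computation*, LNCS 3959, pages 566–575. Springer, 2006.

[3] A. Edalat. Domain theory and integration. *Theoretical Computer Science*, 151:163–193, 1995.

[4] K. Fan. Minimax theorems. *Proceedings of the National Academy of Sciences of the USA*, 39:42–47, 1953.

[5] J. Goubault-Larrecq. *Non-Hausdorff Topology and Domain Theory*. New Mathematical Monographs 22. Cambridge University Press, 2013.

[6] J. Goubault-Larrecq. Complete quasi-metrics for hyperspaces, continuous valuations, and previsions. arXiv:1707.03784, 2017.

[7] J. Goubault-Larrecq. Probabilistic powerdomains and quasi-continuous domains. arXiv:2007.04189, 2020.

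[8] J. Goubault-Larrecq. Semitopological barycentric algebras. arXiv:2512.12865, 2025.

[9] J. Goubault-Larrecq and X. Jia. Algebras of the extended probabilistic powerdomain monad. *Electronic Notes in Theoretical Computer Science*, 345:37–61, 2019.

[10] J. Goubault-Larrecq and X. Jia. A cone-theoretic barycenter existence theorem. *Logical Methods in Computer Science*, 20(4:7), 2024.

[11] R. Heckmann. Spaces of valuations. *Annals of the New York Academy of Sciences*, 806:174–200, 1996.

[12] C. Jones. *Probabilistic Non-Determinism*. PhD thesis, University of Edinburgh, 1990.

[13] K. Keimel. Topological cones: functional analysis in a $T_0$-setting. *Semigroup Forum*, 77(1):109–142, 2008.

[14] H. Kneser. Sur un théorème fondamental de la théorie des jeux. *Comptes Rendus de l'Académie des Sciences de Paris*, 234:2418–2420, 1952.

[15] R. T. Rockafellar. *Convex Analysis*. Princeton University Press, 1970.

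[16] W. Roth. Hahn-Banach type theorems for locally convex cones. *Journal of the Australian Mathematical Society, Series A*, 68:104–125, 2000.

[17] R. Tix. *Stetige Bewertungen auf topologischen Räumen*. Diplomarbeit, TH Darmstadt, 1995.
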